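\documentclass[12pt, a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ho}{\mathring{h}}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\title[Pinched Ancient Solutions via the Maximum Principle]{Rigidity of Pinched Ancient Mean Curvature Flows via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lynch and Nguyen \cite{LN} proved that a compact ancient solution to the mean curvature flow, of any codimension, which uniformly satisfies the pinching condition of Andrews and Baker is a family of shrinking spheres. We prove their theorem with one application of the weak maximum principle to an explicit function of the second fundamental form and its gradient. The argument is the same in all dimensions, and needs no integral estimates, area bounds or rescaling limits. It also gives scale-invariant umbilic and gradient estimates for solutions which are not ancient.
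\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rigidity of the round sphere among ancient solutions to the mean curvature flow. These are the smooth families of immersions $F:\mc M^n\times(-\infty,0)\to\R^{n+k}$ which move with velocity equal to their mean curvature vector,
\[
\partial_tF=H.
\]
Throughout, $n\geq2$, $k\geq1$, and $\mc M$ is compact, connected and without boundary. (For disconnected $\mc M$, the results apply to each component.) We write $\mc M_t=F(\mc M,t)$, and denote the second fundamental form by $h$ and its traceless part by $\ho$.

For hypersurfaces, Huisken and Sinestrari \cite{HS15} showed that the shrinking sphere is the only compact convex ancient solution whose principal curvatures are uniformly comparable (see also \cite{HH}). In higher codimensions the role of convexity is played by a bound for $|h|^2/|H|^2$, under which Andrews and Baker \cite{AB} extended Huisken's convergence theorem \cite{Hu84}. The corresponding rigidity result is the following.

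\begin{theorem}[Lynch--Nguyen \cite{LN}]\label{thm_main}
Set $c_n=\frac4{3n}$ for $n=2,3$ and $c_n=\frac1{n-1}$ for $n\geq4$. If a compact ancient solution $F:\mc M^n\times(-\infty,0)\to\R^{n+k}$ satisfies
\begin{equation}\label{eqn_pinching}
|H|>0\qquad\text{and}\qquad |h|^2\leq(c_n-\varepsilon)|H|^2
\end{equation}
everywhere, for some fixed $\varepsilon>0$, then it is a family of shrinking spheres.
\end{theorem}

The proof in \cite{LN} follows \cite{HS15} in combining an $L^p$-estimate for $|\ho|^2/|H|^{2-2\sigma}$, taken from \cite{AB}, with a polynomial bound for the area as $t\to-\infty$. For $n=2$ the area bound comes from the Gauss--Bonnet theorem. For $n\geq3$ it requires a rescaling argument and the compactness theorem of Ni and Wu \cite{NW}, which rests on the Ricci flow. Risa and Sinestrari \cite{RS} independently proved the theorem for solutions with bounded curvature as $t\to-\infty$, using the same $L^p$-estimate and volume comparison. Larger classes of pinched ancient solutions have since been classified by Lee, Naff and Zhu \cite{LNZ} and by Ruatta \cite{Ru}. These works reduce the codimension to one and then use the theory of convex ancient solutions, and in low dimensions they appeal to Theorem \ref{thm_main}. In related problems, integral estimates have been replaced by an argument which combines derivative estimates, a limit of rescaled flows and the strong maximum principle \cite{Ng}, \cite{Ru}.

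Our proof is a direct computation. We set
\[
W=\frac4{3n}|H|^2-|h|^2,\qquad u=|\ho|^2+a\,\frac{|\nabla h|^2}{W},\qquad f=\frac{u^p}{(u+W)^{p-1}},
\]
and show that, for suitable positive constants $a$, $p$ and $\delta$,
\begin{equation}\label{eqn_key}
\heat f\leq-\delta f^2.
\end{equation}
On a compact ancient solution this forces $f\equiv0$. The usual obstacle to such an argument is that, for hypersurfaces, the reaction terms in the evolution of $|\ho|^2/|H|^2$ cancel exactly, so that only gradient terms are left to improve the pinching. The second summand in $u$ overcomes this. Its evolution contributes a negative multiple of $|\nabla^2h|^2/W$, and in positive curvature the Ricci identity converts this into the missing reaction term.

Several of the ingredients have appeared before. The closest precedent is in Baker's thesis \cite[Proposition 4.35]{Ba}, where $|\nabla h|^2$ is combined with $|\ho|^2$ in order to exploit the antisymmetric part of $\nabla^2h$. There the purpose is to prove exponential convergence of the normalised flow, once the curvature and its derivatives are known to be bounded. Dividing $|\nabla h|^2$ by pinching quantities such as $W$ is the method behind the gradient estimates of \cite{HS09} and \cite{Ng}. Deducing rigidity from an inequality like \eqref{eqn_key} is an idea of Brendle, Huisken and Sinestrari \cite{BHS} for the Ricci flow. Building on Naff's planarity estimate \cite{Na}, it was applied in \cite{LNZ} to the part of $h$ orthogonal to $H$. What we add is a function which satisfies \eqref{eqn_key} under the pinching assumption alone, and which controls all of $\ho$.

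In Section 2 we recall the standard evolution equations and apply them to $W$ and $|\ho|^2$. Section 3 contains the lower bound for $|\nabla^2h|$. In Section 4 we prove \eqref{eqn_key} and Theorem \ref{thm_main}, and record the estimates which follow on finite time intervals.

\section{Preliminaries}

We consider a solution satisfying \eqref{eqn_pinching}. The letter $C$ stands for a positive constant which depends only on $n$, $k$ and $\varepsilon$, and may change from one occurrence to the next. Since $c_n=\min\{\frac4{3n},\frac1{n-1}\}$, the function
\[
W:=\frac4{3n}|H|^2-|h|^2=\frac1{3n}|H|^2-|\ho|^2
\]
is positive, and we have
\begin{equation}\label{eqn_compare}
\varepsilon|H|^2\leq W\leq|H|^2,\qquad |\ho|^2\leq|h|^2\leq|H|^2.
\end{equation}

Let $\{e_i\}$ and $\{\nu_\alpha\}$ be local orthonormal tangent and normal frames with $\nu_1=H/|H|$, and regard $h_\alpha=\langle h,\nu_\alpha\rangle$ as a symmetric matrix. For $\alpha>1$ this matrix is traceless, so
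\[
|\ho|^2=|\ho_1|^2+|h_-|^2,\qquad |h_1|^2=|\ho_1|^2+\frac1n|H|^2,\qquad\text{where } |h_-|^2:=\sum_{\alpha>1}|h_\alpha|^2.
\]

By Codazzi's equation $\nabla h$ is totally symmetric. Its inner product with the tensor $g_{ij}\nabla_lH+g_{jl}\nabla_iH+g_{li}\nabla_jH$ is therefore $3|\nabla H|^2$. The latter tensor has squared norm $3(n+2)|\nabla H|^2$, so the Cauchy--Schwarz inequality gives the familiar bound (cf. \cite{Hu84})
\begin{equation}\label{eqn_kato}
|\nabla H|^2\leq\frac{n+2}3|\nabla h|^2.
\end{equation}

\subsection{Evolution equations}

We use the following standard formulae, which hold along any mean curvature flow in Euclidean space (see \cite{AB}):
\begin{align}
\heat|H|^2&=-2|\nabla H|^2+2|h_1|^2|H|^2,\label{eqn_evolH}\\
\heat|h|^2&=-2|\nabla h|^2+2R_1,\label{eqn_evolh}\\
\heat|\nabla h|^2&\leq-2|\nabla^2h|^2+C|h|^2|\nabla h|^2,\label{eqn_evolgrad}
\end{align}
where
\[
R_1=\sum_{\alpha,\beta}\Big(\langle h_\alpha,h_\beta\rangle^2+|[h_\alpha,h_\beta]|^2\Big).
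\]
In view of \eqref{eqn_evolH}, it is convenient to work with the linear operator
\[
\mc L:=\partial_t-\Delta-2|h_1|^2.
\]

\subsection{The pinching quantities}

The next lemma is a version of the computation by which Andrews and Baker show that pinching is preserved. We include the short proof.

\begin{lemma}\label{lem_pinch}
On a solution satisfying \eqref{eqn_pinching},
\[
\mc LW\geq\frac29|\nabla h|^2\qquad\text{and}\qquad \mc L|\ho|^2\leq-\frac29|\nabla h|^2-6W|h_-|^2.
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be symmetric matrices. In a basis where $A$ is diagonal with entries $a_i$, we see that (cf. \cite{CdCK})
\[
\langle A,B\rangle^2+|[A,B]|^2=\Big(\sum_ia_iB_{ii}\Big)^2+\sum_{i\neq j}(a_i-a_j)^2B_{ij}^2\leq2|A|^2|B|^2.
\]
We apply this to each term of $R_1$ other than $\alpha=\beta=1$. When exactly one index equals $1$, the other matrix is traceless, so we may first replace $h_1$ by $\ho_1$. Thus
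\begin{align*}
R_1&\leq|h_1|^4+4|\ho_1|^2|h_-|^2+2|h_-|^4\\
&=|h_1|^2|h|^2+\Big(3|\ho_1|^2+2|h_-|^2-\frac1n|H|^2\Big)|h_-|^2\\
&\leq|h_1|^2|h|^2-3W|h_-|^2.
\end{align*}
If $0\leq c\leq\frac4{3n}$, then \eqref{eqn_kato} and $n\geq2$ give $c|\nabla H|^2\leq\frac89|\nabla h|^2$. Hence, by \eqref{eqn_evolH} and \eqref{eqn_evolh},
\[
\mc L\big(|h|^2-c|H|^2\big)\leq-\frac29|\nabla h|^2-6W|h_-|^2.
\]
The two claims follow on taking $c=\frac4{3n}$ and $c=\frac1n$.
\end{proof}

\section{Curvature Pinching and Second Derivatives}

Lemma \ref{lem_pinch} provides a good reaction term for $h_-$, but none for $\ho_1$. We now show that $\ho_1$ is controlled pointwise by $\nabla^2h$. This is the only step which uses $c_n\leq\frac1{n-1}$.

\begin{lemma}\label{lem_hessian}
On a submanifold satisfying \eqref{eqn_pinching},
\[
W|\ho_1|\leq C|\nabla^2h|.
\]
\end{lemma}

\begin{proof}
Fix a point, and choose $\{e_i\}$ so that $h_1$ is diagonal there, with eigenvalues $\lambda_i$. Repeated indices are not summed in this proof.

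We first derive Chen's lower bound \cite{Ch} for the sectional curvature $K_{ij}$ of the plane $e_i\wedge e_j$. For a symmetric matrix $B$, the Cauchy--Schwarz inequality for the $n-1$ numbers $B_{11}+B_{22},B_{33},\dots,B_{nn}$ gives
\[
\frac{(\tr B)^2}{n-1}\leq\sum_iB_{ii}^2+2B_{11}B_{22}\leq|B|^2+2\big(B_{11}B_{22}-B_{12}^2\big).
\]
The same holds with any pair $i\neq j$ in place of $1,2$. Taking $B=h_\alpha$, summing over $\alpha$ and using Gauss' equation, we obtain
\begin{equation}\label{eqn_sec}
2K_{ij}\geq\frac1{n-1}|H|^2-|h|^2\geq\varepsilon|H|^2.
\end{equation}

Now consider the tensor $S=\langle h,H\rangle=|H|h_1$. It is real-valued, so its Ricci identity does not involve the normal curvature. Since $S$ is diagonal at our point, this identity gives
\[
\big|([\nabla_i,\nabla_j]S)_{ij}\big|=K_{ij}|S_{ii}-S_{jj}|=K_{ij}|H||\lambda_i-\lambda_j|,\qquad i\neq j.
\]
On the other hand, the commutator $[\nabla_i,\nabla_j]$ obeys the Leibniz rule, so
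\[
[\nabla_i,\nabla_j]S=\big\langle[\nabla_i,\nabla_j]h,H\big\rangle+\big\langle h,[\nabla_i,\nabla_j]H\big\rangle.
\]
The right-hand side has norm at most $C|H||\nabla^2h|$, because $|h|\leq|H|$ and $\nabla^2H$ is a trace of $\nabla^2h$. With \eqref{eqn_sec}, this shows that $|H|^2|\lambda_i-\lambda_j|\leq C|\nabla^2h|$. The lemma follows, since $n|\ho_1|^2=\sum_{i<j}(\lambda_i-\lambda_j)^2$ and $W\leq|H|^2$.
\end{proof}

\section{Rigidity of Ancient Solutions}

We can now turn $|\ho|^2$ into a strict subsolution of $\mc L$ by adding a small gradient term with the same scaling.

\begin{lemma}\label{lem_sub}
There are positive constants $a$ and $\delta$, depending only on $n$, $k$ and $\varepsilon$, such that on a solution satisfying \eqref{eqn_pinching} the function $u:=|\ho|^2+a|\nabla h|^2/W$ obeys
\[
\mc Lu\leq-\delta u(u+W).
\]
\end{lemma}

\begin{proof}
Let $v:=|\nabla h|^2/W$ and $X:=\nabla^2h-W^{-1}\nabla W\otimes\nabla h$, so that
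\[
|X|^2=|\nabla^2h|^2-\frac{\langle\nabla W,\nabla|\nabla h|^2\rangle}{W}+\frac{|\nabla W|^2|\nabla h|^2}{W^2}.
\]
By the quotient rule,
\begin{align*}
\heat v&=\frac{\heat|\nabla h|^2}{W}-\frac vW\heat W\\
&\quad+\frac{2\langle\nabla W,\nabla|\nabla h|^2\rangle}{W^2}-\frac{2|\nabla W|^2|\nabla h|^2}{W^3}.
\end{align*}
We estimate the first term using \eqref{eqn_evolgrad} and $|h|^2\leq CW$. For the second, Lemma \ref{lem_pinch} gives $\heat W\geq\frac29Wv$. Therefore
\begin{equation}\label{eqn_evolv}
\mc Lv\leq\heat v\leq C|\nabla h|^2-\frac{2|X|^2}W-\frac29v^2.
\end{equation}
From the definition of $W$ and \eqref{eqn_compare} we have $|\nabla W|^2\leq CW|\nabla h|^2$. Lemma \ref{lem_hessian} then yields
\[
W|\ho_1|^2\leq C\frac{|\nabla^2h|^2}W\leq C\bigg(\frac{|X|^2}W+\frac{|\nabla W|^2|\nabla h|^2}{W^3}\bigg)\leq C\bigg(\frac{|X|^2}W+v^2\bigg).
\]
So the two negative terms in \eqref{eqn_evolv} control $W|\ho_1|^2+v^2$. That is,
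\[
\mc Lv\leq C_1|\nabla h|^2-\frac1{C_2}\big(W|\ho_1|^2+v^2\big)
\]
for positive constants $C_1$ and $C_2$ depending only on $n$, $k$ and $\varepsilon$.

We set $a:=\frac1{9C_1}$. Using Lemma \ref{lem_pinch} and $|\nabla h|^2=Wv$, we find
\begin{align*}
\mc Lu&\leq-\frac19Wv-6W|h_-|^2-\frac a{C_2}\big(W|\ho_1|^2+v^2\big)\\
&\leq-\frac1C\big(W|\ho|^2+Wv+v^2\big).
\end{align*}
Finally, $|\ho|^2\leq CW$ implies that $u(u+W)\leq C(W|\ho|^2+Wv+v^2)$.
\end{proof}

It remains to compare the subsolution $u$ with the supersolution $W$.

\begin{theorem}\label{thm_decay}
Let $F:\mc M^n\times[t_0,t_1]\to\R^{n+k}$ be a compact solution satisfying \eqref{eqn_pinching}. Let $u$ and $\delta$ be as in Lemma \ref{lem_sub}, and fix an integer $p\geq\max\{2,\frac2{\delta\varepsilon}\}$. Then
\[
f:=\frac{u^p}{(u+W)^{p-1}}\leq\frac1{\delta(t-t_0)},\qquad t\in(t_0,t_1].
\]
\end{theorem}

\begin{proof}
Put $s:=u/(u+W)\in[0,1)$, so that $f=s^{p-1}u\leq u$. The function $f$ is smooth, and is homogeneous of degree one in $(u,W)$. The chain rule gives
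\[
\mc Lf=s^{p-1}\big(p-(p-1)s\big)\mc Lu-(p-1)s^p\mc LW-p(p-1)s^{p-2}(u+W)|\nabla s|^2.
\]
Since $\mc LW\geq0$, the last two terms may be discarded. The coefficient of $\mc Lu$ is nonnegative, so by Lemma \ref{lem_sub},
\[
\mc Lf\leq-\delta s^{p-1}u\,\big(p-(p-1)s\big)(u+W)=-\delta f(u+pW).
\]
By \eqref{eqn_compare} and the choice of $p$ we have $2|h_1|^2\leq\frac2\varepsilon W\leq\delta pW$. Hence
\[
\heat f=\mc Lf+2|h_1|^2f\leq-\delta fu\leq-\delta f^2,
\]
which is \eqref{eqn_key}. If the maximum of $(t-t_0)f$ over $\mc M\times[t_0,t_1]$ is positive, then it is attained at a point with $t>t_0$, where
\[
0\leq\heat\big((t-t_0)f\big)\leq f\big(1-\delta(t-t_0)f\big).
\]
The maximum is therefore at most $1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The constants $a$, $\delta$ and $p$ do not depend on the time interval, so we may send $t_0\to-\infty$ in Theorem \ref{thm_decay}. This gives $f\equiv0$, and hence $\ho\equiv0$. Each $\mc M_t$ is thus compact and totally umbilic, so it is a round sphere in an affine $(n+1)$-plane. By uniqueness of compact solutions, the flow starting from any one of these spheres is the homothetically shrinking one.
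\end{proof}

\subsection{Estimates on finite time intervals}

Theorem \ref{thm_decay} also contains scale-invariant forms of the umbilic and gradient estimates on which the convergence theorem of \cite{AB} is based. In that paper the first is proved by Stampacchia iteration and is then used to prove the second. Here they are obtained together.

\begin{corollary}
There are positive constants $C$ and $\sigma$, depending only on $n$, $k$ and $\varepsilon$, such that every compact solution $F:\mc M^n\times[0,T)\to\R^{n+k}$ satisfying \eqref{eqn_pinching} obeys
\[
|\ho|^2+\frac{|\nabla h|^2}{|H|^2}\leq C\bigg(\frac{|H|^{2-2\sigma}}{t^\sigma}+\frac1t\bigg),\qquad t\in(0,T).
\]
\end{corollary}

\begin{proof}
The left-hand side is at most $Cu$. We apply Theorem \ref{thm_decay} with the least admissible $p$, and set $\sigma=1/p$. At points where $u\leq W$ we get $u^p\leq(2|H|^2)^{p-1}/(\delta t)$, and at points where $u\geq W$ we get $u\leq2^{p-1}/(\delta t)$.
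\end{proof}

\end{document}
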